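\documentclass[aps,pre,preprint,amssymb]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ex}{\mathsf{e}}

\begin{document}
\title{Exact range and rate of local-time factorization in the non-confined Feller process and other infinite ergodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At long times, the local-time field of the non-confined Feller process factorizes into the infinite invariant density and one random amplitude. This was recently shown in mean square at fixed levels. We determine over which region, and with what accuracy, the factorization holds along a single trajectory. For drift $0<\theta<1$, the largest relative error on $[0,a(t)]$ is almost surely $o(\epsilon(t))$ if $\int^\infty\epsilon(t)^{-2}[a(t)/t]^{1-\theta}dt/t$ converges. Otherwise its ratio to $\epsilon(t)$ is almost surely unbounded. The criterion extends to all reversible processes with continuous local times in the Darling--Kac regime, with the size of the region measured by the mean maximum of a Gaussian free field. It closes the gap in the Cs\'aki--F\"oldes stability theorem for Brownian local time, and it applies to planar random walks and to logarithmic optical-lattice dynamics.
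\end{abstract}

\maketitle

\section{Introduction}

Diffusions with state-dependent noise describe branching populations, interest rates and transport in heterogeneous media. One of the few exactly solvable examples is the Feller process, whose diffusion coefficient is proportional to the position \cite{Feller}. With a restoring force it relaxes to a Gamma distribution. Without one, and for a drift $0<\theta<1$, it remains recurrent, but its invariant density $\mathcal I(x)=x^{\theta-1}$ cannot be normalized.

Such systems are described by infinite ergodic theory \cite{Aaronson}. Time integrals of integrable observables have Mittag-Leffler statistics \cite{DK}, and the ratio of two of them converges almost surely \cite{Aaronson,IM}. M\'endez \cite{Mendez} recently examined the local-time field $L(x,t)$ of the Feller process from this viewpoint. He showed that its normalized two-point correlation tends to a constant. He deduced the factorization $L(x,t)\approx\mathcal I(x)\Phi(t)$ at fixed levels, and asked whether optical-lattice dynamics has the same multipoint structure.

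The probability literature contains stronger statements. For recurrent diffusions, uniform ratio bounds on fixed compact sets are known \cite{LL}. For Brownian motion the correction is described by a Wiener sheet \cite{CCFR}, and growing regions have been studied under the name of stability of the local time \cite{CR,CF}. Cs\'aki and F\"oldes \cite{CF} considered
\begin{equation}
|x|\le a(t)=\frac{t^{1/2}}{\log t\,(\log\log t)^{\kappa}}.
\label{CF}
\end{equation}
They proved that $L(x,t)/L(0,t)\to1$ uniformly on this region, almost surely, when $\kappa>2$, and that this fails when $\kappa=1$. Auer \cite{Auer} obtained a sufficient condition for the planar random walk. To our knowledge, no necessary and sufficient condition was available in any of these cases. Two questions therefore remain. How far in space does the factorization extend? How fast does its error vanish?

We answer both with one integral test. First, we bound the fluctuations of the field from above and below by the mean maximum of a Gaussian field. Second, we show that all multipoint correlations become flat, uniformly on growing regions. Third, we find the distribution of the last time at which the factorization fails, up to universal factors in its Laplace transform. Finally, we derive the test, Eq.~\eqref{test}, which is our main result. For the region \eqref{CF} it gives the exact condition $\kappa>1$.

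Two ingredients come from earlier work. The control of local times through a Gaussian isomorphism follows Marcus and Rosen \cite{MR} and the study of blanket times by Ding, Lee and Peres \cite{DLP}. Integral tests driven by one exceptionally long excursion are familiar from Refs.~\cite{CH,ATZ}. The main new step is a decoupling inequality, Eq.~\eqref{dec}, which separates the duration of the excursions from the spatial fluctuations they produce.

Sections~\ref{sec:model} and \ref{sec:theory} introduce the processes and the published results we use. Section~\ref{sec:fluct} treats the fluctuations and Sec.~\ref{sec:corr} the correlations. The locking time is studied in Sec.~\ref{sec:lock}, and the integral test is proved in Sec.~\ref{sec:test}. Section~\ref{sec:app} contains the applications, and Secs.~\ref{sec:disc} and \ref{sec:conc} the discussion and conclusions.

\section{The Feller process and reversible dynamics}
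\label{sec:model}

\subsection{Non-confined Feller process}

The process obeys the It\^o equation
\begin{equation}
dX=\theta\,dt+\sqrt{2X}\,dW,\qquad 0<\theta<1,
\end{equation}
with reflection at the origin. It is reversible with respect to $m(dx)=\mathcal I(x)dx$. The reduced local time
\begin{equation}
\ell(x,t)=\frac{L(x,t)}{\mathcal I(x)},\qquad L(x,t)=\int_0^t\delta(X(s)-x)\,ds,
\end{equation}
extends continuously to $x=0$. Factorization means that $\ell(x,t)$ is nearly independent of $x$.

\subsection{General setting}

More generally, let $X$ be a recurrent Hunt process on a locally compact separable metric space. We assume that it is reversible with respect to a measure $m$, that it visits every point, and that its resolvent densities $g_\lambda(x,y)$ relative to $m$ are continuous. We also assume that its local times, normalized by
\begin{equation}
\int_0^tU[X(s)]\,ds=\int U(x)\,\ell(x,t)\,m(dx),
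\label{occ}
\end{equation}
are jointly continuous. This class contains all regular recurrent one-dimensional diffusions and all irreducible recurrent reversible Markov chains in continuous time.

We fix a reference point $o$ and define the amplitude and the remainder,
\begin{equation}
\Phi(t)=\ell(o,t),\qquad Y(x,t)=\ell(x,t)-\Phi(t).
\end{equation}
A \emph{window} $K$ is a compact set containing $o$ and at least one other point, and $\|\cdot\|$ is the maximum norm on $K$. We write $\Pb_y$ and $\av{\cdot}_y$ for a start at $y$, and $H_y$ for the hitting time of $y$. In Secs.~\ref{sec:theory}--\ref{sec:lock}, the constants $c$, $C$ and $C_p$ depend on neither the process nor the window.

\section{Infinite ergodic theory and excursions}
\label{sec:theory}

\subsection{Return times}

Let $\sigma(u)=\inf\{t:\Phi(t)>u\}$. Under $\Pb_o$, the excursions from $o$, indexed by $u$, form a Poisson point process \cite{Bertoin,MR}. In particular, $\sigma$ is a subordinator, with some drift $d\ge0$ and L\'evy measure $\Pi$. Setting $G(t)=g_{1/t}(o,o)$, one has
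\begin{equation}
\av{e^{-\sigma(u)/t}}_o=e^{-u/G(t)},\qquad
\frac1{G(t)}=\frac dt+\int_0^\infty(1-e^{-s/t})\,\Pi(ds).
\label{sub}
\end{equation}
The function $G$ is continuous, increases to infinity, and satisfies $G(bt)\le bG(t)$ for $b\ge1$.

The Darling--Kac regime is the case in which $G$ is regularly varying with index $0\le\gamma<1$. For the necessity part of our test we need only the weaker condition
\begin{equation}
\limsup_{t\to\infty}\frac{G(2t)}{G(t)}<2.
\label{H}
\end{equation}
This condition guarantees enough long excursions. Indeed, by \eqref{sub} and \eqref{H}, there is $\beta\in(0,1]$ such that for large $t$
\[
\frac{\beta}{G(t)}\le\frac2{G(2t)}-\frac1{G(t)}=\int_0^\infty(1-e^{-s/2t})^2\,\Pi(ds).
\]
The integrand is at most $(\beta/2)(1-e^{-s/t})$ for $s\le\beta t$, and at most $1$ elsewhere. Hence $\Pi((\beta t,\infty))\ge\beta/[2G(t)]$. Replacing $t$ by $t/\beta$ gives
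\begin{equation}
\Pi((t,\infty))\ge\frac{\beta^2}{2G(t)}\qquad\text{for large }t.
\label{tail}
\end{equation}

\subsection{The Gaussian field}

The Gaussian free field pinned at $o$ is the centered Gaussian field with covariance $\av{\eta_x\eta_y}=\av{\ell(y,H_o)}_x$. Under our assumptions it has a continuous version \cite{MR}. We define
\begin{equation}
r(y)=\av{\eta_y^2},\qquad r_*=\max_Kr,\qquad M=M(K)=\av{\max_K\eta}.
\end{equation}
Since $\eta_o=0$, we have $M\ge\av{\max(\eta_y,0)}$ for every $y\in K$, so $r_*\le2\pi M^2$. Gaussian concentration \cite{LT} states that
\begin{equation}
\Pb\Big(\pm\big[\max_K\eta-M\big]>z\Big)\le e^{-z^2/2r_*},\qquad z>0.
\label{borell}
\end{equation}
Applying it to $\eta$ and $-\eta$ gives $\av{\|\eta\|^p}\le C_pM^p$.

Put $Z_u(x)=Y(x,\sigma(u))$. The generalized second Ray--Knight theorem (Ref.~\cite{EKMRS}, or Theorem 8.2.2 of Ref.~\cite{MR}) is the equality in law of fields
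\begin{equation}
Z_u+\tfrac12\eta^2\;\overset{d}{=}\;\sqrt{2u}\,\eta+\tfrac12\eta^2 .
\label{RK}
\end{equation}
On the left, $X$ starts at $o$ and is independent of $\eta$.

Averaging \eqref{RK} gives $\av{\ell(y,\sigma(u))}_o=u$. An excursion that reaches $y\ne o$ leaves there an exponentially distributed local time of mean $r(y)$. Such excursions therefore occur at rate $1/r(y)$.

The times that these excursions spend between first reaching $y$ and returning to $o$ add up to a subordinator dominated by $\sigma$. Comparing Laplace exponents, we obtain $r(y)^{-1}\av{1-e^{-H_o/t}}_y\le1/G(t)$. Let $\ex_t$ be an exponential time of mean $t$, independent of $X$. Then
\begin{equation}
\Pb_y\big(\ex_t<\sigma(u)\big)=1-\av{e^{-H_o/t}}_ye^{-u/G(t)}\le\frac{r(y)+u}{G(t)}.
\label{kill}
\end{equation}

\section{Local time: uniform fluctuations}
\label{sec:fluct}

\subsection{Upper bound}

Let $p\ge2$ and $u\ge M^2$. Equation~\eqref{RK} and Minkowski's inequality give
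\[
\av{\|Z_u\|^p}_o^{1/p}\le\sqrt{2u}\av{\|\eta\|^p}^{1/p}+\av{\|\eta\|^{2p}}^{1/p}\le C_pM\sqrt u .
\]
As a process in $u$, $Z_u$ has independent increments of mean zero. Thus $\|Z_u\|$ is a submartingale, and Doob's inequality extends the bound to $\sup_{v\le u}\|Z_v\|$. If $\Phi(s)=v$, then $\sigma(v-)\le s\le\sigma(v)$, so that
\begin{equation}
Z_{v-}(x)\le Y(x,s)\le Z_v(x).
\label{sand}
\end{equation}
The bound therefore also holds for $\sup_{s\le\sigma(u)}\|Y(s)\|$.

A start at $y\ne o$ adds the local time accumulated before $H_o$. By the strong Markov property at the entrance time of $K$, it suffices to consider $y\in K$. Take $u_*=2\pi M^2\ge r(y)$. A path started at $o$ reaches $y$ before $\sigma(u_*)$ with probability $1-e^{-u_*/r(y)}>1/2$. When it does, its portion up to time $\sigma(u_*)$ contains a path from $y$ to $o$ with law $\Pb_y$. Hence
\[
\av{\|\ell(\cdot,H_o)\|^p}_y\le2\av{\|\ell(\cdot,\sigma(u_*))\|^p}_o\le C_pM^{2p}.
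\]
We conclude that, for every starting point $y$,
\begin{equation}
\av{\sup_{s\le\sigma(u)}\|Y(s)\|^p}_y\le C_p\,(uM^2)^{p/2},\qquad u\ge M^2.
\label{up}
\end{equation}

\subsection{Lower bound}

We next show that for each $0<\delta\le1$ there is $c_\delta>0$, depending only on $\delta$, such that
\begin{equation}
\Pb_o\Big(\max_KZ_u>\tfrac12M\sqrt u\Big)\ge c_\delta,\qquad u\ge\delta M^2.
\label{low}
\end{equation}
Put $z=4\sqrt{r_*}$ and distinguish two cases.

Suppose first that $z\le\frac14\min(M,\sqrt u)$. By \eqref{borell}, the maximum of the right side of \eqref{RK} is at least $\sqrt{2u}(M-z)+(M-z)^2/2$ with probability at least $1-e^{-8}$. The same then holds for the left side. There we also have $\|\eta\|\le M+z$ with probability at least $1-2e^{-8}$. So, with probability at least $1-3e^{-8}$,
\[
\max_KZ_u\ge\sqrt{2u}\,(M-z)-2Mz\ge\Big(\frac{3\sqrt2}4-\frac12\Big)M\sqrt u>\frac12M\sqrt u .
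\]

In the opposite case, $M<16\sqrt{r_*/\delta}$. Choose $y\in K$ with $r(y)=r_*$ and put $v=u/r_*\ge\delta/2\pi$. Then $Z_u(y)/r_*$ has the law of $\Sigma_v-v$, where $\Sigma_v$ is a sum of a Poisson($v$) number of unit exponential variables. The probability in \eqref{low} is therefore at least $\Pb(\Sigma_v-v>8\sqrt{v/\delta})$. This is a positive continuous function of $v$, and by the central limit theorem it has a positive limit as $v\to\infty$. Its infimum over $v\ge\delta/2\pi$ is thus positive, which proves \eqref{low}.

We use this result in the following form. Let $A\ge1$, $0<\epsilon\le1$, $f=M^2/\epsilon^2$ and $\delta=1/(8A^2)$. For $\delta f\le u\le2\delta f$ we have $u\ge\delta M^2$ and $A\epsilon u\le\frac12M\sqrt u$. Therefore
\begin{equation}
\Pb_o\Big(\max_KZ_u>A\epsilon u\Big)\ge c_\delta,\qquad \delta f\le u\le2\delta f.
\label{low2}
\end{equation}

\section{Spatial correlations of local time}
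\label{sec:corr}

Start the process at $o$ and suppose that $M^2\le G=G(t)$. Equation~\eqref{sub} gives $\Pb_o(\Phi(t)>u)\le e^{1-u/G}$, so $\av{\Phi(t)^p}_o\le C_pG^p$. We split the average of $\|Y(t)\|^p$ according to the smallest integer $j\ge1$ with $\Phi(t)\le jG$, for which $t\le\sigma(jG)$. The Cauchy--Schwarz inequality and \eqref{up} yield
\[
\av{\|Y(t)\|^p}_o\le C_p\sum_{j\ge1}(jGM^2)^{p/2}e^{1-j/2}\le C_p'(GM^2)^{p/2}.
\]
Expanding $\prod_i[\Phi(t)+Y(x_i,t)]$ and applying H\"older's inequality, we find
\begin{equation}
\sup_{x_1,\dots,x_n\in K}\Big|\Big\langle\prod_{i=1}^n\ell(x_i,t)\Big\rangle_o-\av{\Phi(t)^n}_o\Big|\le C_n\,G^n\frac{M}{\sqrt G}.
\label{mom}
\end{equation}

The variable $\Phi(\ex_t)$ is exponential with mean $G(t)$. In the Darling--Kac regime, Karamata's Tauberian theorem then gives the classical moments $\av{\Phi(t)^n}_o\sim n!\,G(t)^n/\Gamma(1+n\gamma)$ \cite{DK}. Consequently,
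\begin{equation}
\frac{\av{\prod_{i=1}^n\ell(x_i,t)}_o}{\prod_{i=1}^n\av{\ell(x_i,t)}_o}\longrightarrow\frac{n!\,\Gamma(1+\gamma)^n}{\Gamma(1+n\gamma)},
\label{plateau}
\end{equation}
uniformly on any windows $K_t$ with $M(K_t)^2=o(G(t))$. For fixed points this limit is a consequence of Darling--Kac theory. The plateau of Ref.~\cite{Mendez} is the case $n=2$, $\gamma=1-\theta$.

\section{Locking time of the local-time field}
\label{sec:lock}

For $0<\epsilon\le1$, we define the locking time as the last time at which the relative error exceeds $\epsilon$ somewhere in the window,
\begin{equation}
\tau=\tau(K,\epsilon)=\sup\{s:\|Y(s)\|>\epsilon\,\Phi(s)\}.
\end{equation}
In this section $f=M^2/\epsilon^2$, $G=G(t)$ and $\ex=\ex_t$. Condition \eqref{H} is not needed.

\subsection{Decoupling inequality}

Consider the event $\mathcal E(u,b)=\{\sup_{s\le\sigma(u)}\|Y(s)\|>b\}$, and let $P(u,b)$ be the supremum of its probability over all starting points. We claim that for $y\in K$
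\begin{equation}
\Pb_y\big(\mathcal E(u,2b),\ \ex<\sigma(u)\big)\le\frac{2(r_*+u)}{G}\,P(u,b).
\label{dec}
\end{equation}
Thus the probabilities of a large fluctuation and of a slow clock essentially multiply, although the same excursions produce both.

Let $S=\inf\{s:\|Y(s)\|>b\}$. On $K$, the field $Y$ does not change while $X$ is outside $K$. Since $K$ is closed and $X$ is right-continuous, $X(S)\in K$ when $S<\infty$. Note also that if the path is restarted at a time before $\sigma(u)$, the time remaining until $\sigma(u)$ is at most the value of $\sigma(u)$ for the restarted path. There are two possibilities.

(i) $S\le\ex<\sigma(u)$. Then $S<\sigma(u)$, an event of probability at most $P(u,b)$. Given the past at $S$ and $\ex\ge S$, the time $\ex-S$ is again exponential. By \eqref{kill}, applied from $X(S)$, the conditional probability of $\ex<\sigma(u)$ is at most $(r_*+u)/G$.

(ii) $\ex<S$ and $\ex<\sigma(u)$. By \eqref{kill}, this has probability at most $(r_*+u)/G$. Here $\|Y(s)\|\le b$ for all $s\le\ex$. Since $Y$ is additive in time, $\mathcal E(u,2b)$ requires the path restarted at $\ex$ to realize $\mathcal E(u,b)$. The conditional probability of this is at most $P(u,b)$.

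Adding the two contributions proves \eqref{dec}.

\subsection{Distribution of the locking time}

If $\tau>\ex$, there is a time $s>\ex$ with $\|Y(s)\|>\epsilon\Phi(s)$. Put $u_j=2^jf$. If $\Phi(s)\le f$, then $\ex<\sigma(f)$. Otherwise $u_j/2<\Phi(s)\le u_j$ for some $j\ge1$, and then both $\ex<\sigma(u_j)$ and $\mathcal E(u_j,\epsilon u_j/2)$ occur. Markov's inequality and \eqref{up} with $p=4$ give $P(u_j,\epsilon u_j/4)\le C4^{-j}$. Using \eqref{kill}, \eqref{dec} and $r_*\le2\pi f$, we obtain for $y\in K$
\[
\Pb_y(\tau>\ex)\le\frac{r_*+f}{G}+C\sum_{j\ge1}\frac{r_*+2^jf}{G}\,4^{-j}\le C'\frac fG .
\]
Since $\ex<t$ with probability $1-e^{-1}$, it follows that
\begin{equation}
\Pb_y\big(\tau(K,\epsilon)\ge t\big)\le C\,\frac{M(K)^2}{\epsilon^2G(t)},\qquad y\in K.
\label{lockup}
\end{equation}

For a matching lower bound, start at $o$ and put $V=\Phi(\ex)$. Given the path, $V>u$ has probability $e^{-\sigma(u)/t}$. By \eqref{sub}, the process $e^{-\sigma(u)/t}+G^{-1}\int_0^ue^{-\sigma(v)/t}dv$ is a martingale. Hence, for every measurable $F\ge0$,
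\[
\av{F(V,Z_{V-})}_o=\frac1G\int_0^\infty\av{e^{-\sigma(u)/t}F(u,Z_u)}_o\,du .
\]
By \eqref{sand}, the event $\max_KZ_{V-}>\epsilon V$ implies $\tau>\ex$. We take its indicator for $F$, and use \eqref{low2} with $A=1$ together with $\av{1-e^{-\sigma(u)/t}}_o\le u/G$. If $f\le2c_{1/8}G$, this gives
\[
\Pb_o(\tau>\ex)\ge\frac1G\int_{f/8}^{f/4}\Big(c_{1/8}-\frac uG\Big)du\ge\frac{c_{1/8}}{16}\frac fG .
\]
If $f>2c_{1/8}G$, we increase $t$ until equality holds, which can only lower $\Pb_o(\tau>\ex_t)$. Therefore, for all $t>0$,
\begin{equation}
c\min\Big\{1,\frac{M^2}{\epsilon^2G(t)}\Big\}\le1-\av{e^{-\tau/t}}_o\le C\min\Big\{1,\frac{M^2}{\epsilon^2G(t)}\Big\}.
\label{lock}
\end{equation}

\section{Almost sure factorization of the local-time field}
\label{sec:test}

Let $K_t$, $t\ge1$, be any nondecreasing family of windows, and let $\epsilon(t)\in(0,1]$ be any nonincreasing function. Define
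\begin{equation}
D(t)=\max_{x\in K_t}\left|\frac{\ell(x,t)}{\Phi(t)}-1\right|,\qquad
f(t)=\frac{M(K_t)^2}{\epsilon(t)^2},\qquad
J=\int_1^\infty f(t)\,\frac{dG(t)}{G(t)^2}.
\end{equation}
We now prove the main result. \emph{Under condition \eqref{H}, for every starting point, almost surely}
\begin{equation}
\limsup_{t\to\infty}\frac{D(t)}{\epsilon(t)}=
\begin{cases}0,&J<\infty,\\ \infty,&J=\infty.\end{cases}
\label{test}
\end{equation}
\emph{The first line holds without \eqref{H}.}

With $t_v=\inf\{t\ge1:f(t)>v\}$ and $G(\infty)=\infty$, Fubini's theorem gives
\begin{equation}
J=\int_0^\infty\frac{dv}{G(t_v)}.
\label{layer}
\end{equation}
In particular, the convergence of $J$ depends only on the orders of magnitude of $G$ and $M$.

\subsection{Convergent case}

Adding the starting point $y$ to every window increases $M(K_t)$ by at most $\sqrt{r(y)/2\pi}$. Since $M(K_t)\ge M(K_1)>0$, the integral $J$ stays finite. We may therefore assume that $y\in K_1$.

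Fix $0<\delta\le1$ and $t_0\ge1$. For $k\in\mathbb Z$, consider the nonempty intervals $I_k=\{t>t_0:2^k\le f(t)<2^{k+1}\}$, and put $s_k=\inf I_k$. Suppose that $D(t)>\delta\epsilon(t)$ at some $t\in I_k$. By monotonicity, $\tau(K_{t'},\delta\epsilon(t'))\ge s_k$ for every $t'\ge t$ in $I_k$. These events increase with $t'$. By \eqref{lockup}, each has probability at most $C\delta^{-2}2^{k+1}/G(s_k)$, and so the same bound holds for their union.

Now $1/G(s_k)=\int_{s_k}^\infty dG/G^2$. Moreover, $s_k<t$ implies $2^k\le f(t)$, so $\sum_{k:s_k<t}2^k\le2f(t)$. Summing over $k$ gives
\begin{equation}
\Pb_y\big(D(t)>\delta\epsilon(t)\text{ for some }t>t_0\big)\le\frac{C}{\delta^2}\int_{t_0}^\infty f(t)\,\frac{dG(t)}{G(t)^2}.
\end{equation}
Letting $t_0\to\infty$ and then $\delta\to0$ proves the first line of \eqref{test}.

\subsection{Divergent case}

We replace $K_t$ and $\epsilon(t)$ by their values at the integer part of $t$. This can only reduce $D(t)/\epsilon(t)$, and it makes all the events below measurable. The new function $f$ exceeds $v$ after time $t_v+1$, and $G(t_v+1)\le2G(t_v)$. Equations~\eqref{tail} and \eqref{layer} therefore show that
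\begin{equation}
\int_{(1,\infty)}f(s)\,\Pi(ds)\ge\int_0^\infty\Pi((t_v+1,\infty))\,dv=\infty .
\label{div}
\end{equation}

Start at $o$, fix $A\ge1$, and put $\delta=1/(8A^2)$. Let $\chi(u,s)$ be the indicator of the event
\[
\delta f(s)\le u\le2\delta f(s),\qquad\max_{K_s}Z_{u-}>A\,\epsilon(s)\,u .
\]
It depends only on the excursions before $u$. We call $u$ a success if the excursion at $u$ has a duration $s>1$ with $\chi(u,s)=1$. The number of successes up to $u$ has compensator
\[
Q(u)=\int_0^udv\int_{(1,\infty)}\chi(v,s)\,\Pi(ds).
\]

Let $Q_b$ be the contribution to $Q(\infty)$ from $1<s\le b$, and put $q_b=\delta\int_{(1,b]}f\,d\Pi$. Then $0\le Q_b\le q_b$, while \eqref{low2} gives $\av{Q_b}_o\ge c_\delta q_b$. Hence $\Pb_o(Q_b\ge c_\delta q_b/2)\ge c_\delta/2$. By \eqref{div}, $q_b\to\infty$, so $Q(\infty)=\infty$ with probability at least $c_\delta/2$.

The compensator stopped at the $n$th success has mean at most $n$. Thus $Q(\infty)$ is almost surely finite on the event that there are only finitely many successes. It follows that there are infinitely many with positive probability. They tend to infinity, because $\Pi((1,\infty))<\infty$.

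At a success, $\sigma(u)\ge s$ and $Z_u\ge Z_{u-}$. By the monotonicity of the windows and of $\epsilon$, with positive probability
\begin{equation}
\max_{K_{\sigma(u)}}Z_u>A\,\epsilon(\sigma(u))\,u\qquad\text{for arbitrarily large }u.
\label{io}
\end{equation}
The pieces of path between $\sigma(n-1)$ and $\sigma(n)$, $n\ge1$, are independent and identically distributed. Permuting finitely many of them leaves $\sigma(u)$ and $Z_u$ unchanged for large $u$. By the Hewitt--Savage zero--one law, \eqref{io} has probability one.

For another starting point, we apply this result to the path after $H_o$. The initial piece only increases $\sigma(u)$ and $Z_u$, so \eqref{io} still holds. It implies $D(t)>A\epsilon(t)$ at $t=\sigma(u)$. Since $A$ is arbitrary, the proof of \eqref{test} is complete.

\section{Applications}
\label{sec:app}

For a one-dimensional diffusion with diffusion coefficient $\mathcal D(x)$ and invariant density $\mathcal I(x)$, one has $r(x)=|\int_o^xdy/[\mathcal D(y)\mathcal I(y)]|$ \cite{IM,MR}. On the two sides of $o$, the field $\eta$ consists of independent Brownian motions run with the clock $r(x)$. Hence $M^2\asymp r_*$ for any interval, where $\asymp$ denotes equality up to bounded factors. Below, $a(t)$ is positive and nondecreasing.

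\subsection{Feller process}

Take $o=0$, $K_t=[0,a(t)]$ and $\gamma=1-\theta$. The transition density from $0$ to $0$, relative to $m$, is $t^{-\theta}/\Gamma(\theta)$ \cite{Feller,Mendez}. Therefore
\[
G(t)=\frac{\Gamma(\gamma)}{\Gamma(\theta)}\,t^\gamma,\qquad r(x)=\frac{x^\gamma}{\gamma},\qquad M([0,a])^2=\frac{2a^\gamma}{\pi\gamma}.
\]
Equation~\eqref{test} becomes
\begin{equation}
\sup_{0<x\le a(t)}\left|\frac{L(x,t)}{\mathcal I(x)\Phi(t)}-1\right|=o(\epsilon(t))\ \text{ a.s.}
\iff\int^\infty\left[\frac{a(t)}t\right]^{1-\theta}\frac{dt}{t\,\epsilon(t)^2}<\infty .
\label{feller}
\end{equation}
Three consequences follow.
\begin{enumerate}
\item The factorization holds uniformly up to $a(t)=t/(\log t)^\kappa$ if and only if $\kappa>1/(1-\theta)$.
\item On a fixed window, the error is $o\big(t^{-(1-\theta)/2}(\log t)^\kappa\big)$ if and only if $\kappa>1/2$.
\item When the integral converges, \eqref{occ} shows that the occupation time of $[0,b]$ equals $[1+o(\epsilon(t))]\,\Phi(t)\,b^\theta/\theta$, simultaneously for all $b\le a(t)$.
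\end{enumerate}

The locking time of $[0,a]$ satisfies
\begin{equation}
\Pb_0(\tau>t)\asymp\min\big\{1,\ \epsilon^{-2}(a/t)^{1-\theta}\big\},
\label{fellertail}
\end{equation}
with constants depending only on $\theta$. The upper bound is \eqref{lockup}. For the lower bound, we integrate \eqref{lockup} over times up to $\beta t$ and find
\[
\Pb_0(\tau>\ex_t)\le\Pb_0(\tau>\beta t)+\frac{C\beta^\theta}{\theta}\,\frac f{G(t)}.
\]
For small $\beta$ and $f\le G(t)$, Eq.~\eqref{lock} then gives $\Pb_0(\tau>\beta t)\ge cf/[2G(t)]$. Shorter times follow by monotonicity. The locking time is thus typically of order $a\,\epsilon^{-2/(1-\theta)}$, and its mean is infinite.

The marginal drift $\theta=1$ is also covered, with $o=1$ and $K_t=[1/a(t),a(t)]$, $a\ge2$. Here $G(t)=2I_0(2/\sqrt t)K_0(2/\sqrt t)\sim\log t$, in terms of modified Bessel functions, and $r(x)=|\log x|$. The test is the convergence of $\int^\infty\epsilon^{-2}\log a\;dt/(t\log^2t)$.

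\subsection{Brownian motion}

For $K_t=[-a(t),a(t)]$ we have $M^2\asymp a$ and $G(t)\asymp t^{1/2}$. The test is the convergence of
\begin{equation}
\int^\infty\frac{a(t)}{\epsilon(t)^2\,t^{3/2}}\,dt .
\end{equation}
With $\epsilon=1$, the Cs\'aki--F\"oldes window \eqref{CF} is stable exactly when $\kappa>1$. For $\kappa\le1$, the upper limit of the error is infinite.

\subsection{Optical lattices}

In the semiclassical description of Sisyphus cooling \cite{Afek}, the momentum obeys
\[
dX=-\frac{X}{1+X^2}\,dt+\sqrt{2D_0}\,dW,\qquad\mathcal I(x)=(1+x^2)^{-1/(2D_0)} .
\]
Let $D_0>1$, $o=0$ and $\gamma=(1+1/D_0)/2$. As $x\to\infty$, $r(x)$ is asymptotically proportional to $x^{2\gamma}$, and $m([0,x])$ to $x^{2-2\gamma}$, that is, to $r^{1/\gamma-1}$. By Kasahara's theorem \cite{Kasahara}, this growth of the speed measure in the natural scale implies $G(t)\sim\mathrm{const}\times t^\gamma$.

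The multipoint plateau \eqref{plateau} therefore holds uniformly for momenta $|x_i|\le a(t)=o(\sqrt t)$. This answers the question raised in Ref.~\cite{Mendez}. For single trajectories, the test on $[-a(t),a(t)]$ is the convergence of $\int^\infty\epsilon^{-2}(a^2/t)^\gamma dt/t$.

\subsection{Planar random walk}

For the continuous-time simple random walk on $\mathbb Z^2$, one has $G(t)\sim\mathrm{const}\times\log t$ and $\av{(\eta_x-\eta_y)^2}\asymp\log(1+|x-y|)$ \cite{LawlerLimic}. On a disc of radius $a\ge2$, a union bound gives $M\le C\log a$. Sudakov's inequality \cite{LT}, applied to a grid of spacing of order $\sqrt a$, gives $M\ge c\log a$. The test is therefore the convergence of
\begin{equation}
\int^\infty\frac{[\log a(t)]^2}{\epsilon(t)^2}\,\frac{dt}{t\log^2t}.
\end{equation}
For $\log a=(\log t)^{1/2}(\log\log t)^{-\kappa}$ and $\epsilon=1$, it converges exactly when $\kappa>1/2$. This is the range that Auer \cite{Auer} proved sufficient for the discrete-time walk. In continuous time, we see that it cannot be enlarged.

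\section{Discussion}
\label{sec:disc}

The amplitude in \eqref{feller} must be the running local time $\Phi(t)$. For the Feller process, $\Phi(t)/t^{1-\theta}$ has a Mittag-Leffler limit law but no almost sure limit. Such a limit would be constant, by the zero--one law used in Sec.~\ref{sec:test}. The representation in Ref.~\cite{Mendez} by a time-independent Mittag-Leffler variable should therefore be read in distribution. Equation~\eqref{feller} is its counterpart for a single trajectory.

Ensembles and single trajectories have different ranges of coherence. The correlations of the Feller field are flat on every window with $a(t)=o(t)$. Yet on the window $a(t)=t/\log t$, for example, almost every trajectory has arbitrarily large relative errors at arbitrarily late times. These occur when a very long excursion freezes the amplitude at a value of order $M^2$ or less. One might expect a further iterated-logarithm loss from unusually large fluctuations of $Y$. The decoupling inequality shows that the two extremes coincide too rarely to affect the test.

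The largest variance $r_*$ does not suffice to measure a window. The marginal Feller process and the planar walk both have $r_*\asymp\log a$ and $G\asymp\log t$. Their tests differ because $M^2$ is of order $\log a$ in the first case and $(\log a)^2$ in the second.

Condition \eqref{H} cannot simply be dropped from the second line of \eqref{test}. For a finite chain, the law of the iterated logarithm gives $D(t)=o(\epsilon(t))$ with $\epsilon(t)=(t^{-1}\log t)^{1/2}$, although $J=\infty$. In the borderline case $\gamma=1$, which includes $D_0=1$, we obtain \eqref{lock} and the sufficient condition, but no exact test.

\section{Conclusions}
\label{sec:conc}

We have found the necessary and sufficient condition for the local-time field to factorize almost surely, uniformly on a growing region and with a prescribed accuracy. It holds for every reversible process with continuous local times in the Darling--Kac regime. The dynamics enters through two quantities only: the resolvent at one point and the mean maximum of the Gaussian free field on the region. For the non-confined Feller process, this replaces the fixed-level factorization by the exact criterion \eqref{feller} and the locking-time law \eqref{fellertail}. Nonreversible dynamics and the borderline index $\gamma=1$ lie outside the present test.

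\end{document}
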